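\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{result}{Theorem}
\newtheorem{define}{Definition}
\newtheorem{support}{Lemma}
\newcommand{\qed}{\hfill$\Box$}

\begin{document}
\begin{center}
{\bf\LARGE Hamiltonian Paths in the Square of a Block: A Short Proof of the ${\cal F}_4$ Property}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3mm}

\begin{abstract}
In the {\em square\/} $G^2$ of a graph $G$, two vertices are adjacent when their distance in $G$ is one or two. The {\em ${\cal F}_4$ property\/} of $G$ requires that, for all distinct vertices $x_1,x_2,x_3,x_4$, some hamiltonian path of $G^2$ from $x_1$ to $x_2$ uses an edge of $G$ at $x_3$ and another one at $x_4$. Chia, Ekstein and Fleischner \cite{cef} established this property for $2$-connected $DT$-graphs, and Fleischner and Chia \cite{fc} then deduced it for all $2$-connected graphs. We give one short proof of both theorems. It relies only on the theorems of Menger and Euler.
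\end{abstract}

\section{Introduction and History}

Graphs are finite, and undefined terms are as in \cite{bm}. Parallel edges affect neither the square nor the $2$-connectedness of a graph with at least three vertices, so the graphs whose squares we study are taken to be simple. A {\em $DT$-graph\/} is one in which each edge has an end of degree two.

In 1974 Fleischner published the theorem that the square of a $2$-connected graph is hamiltonian, \cite{f1,f2}. He dealt with $DT$-graphs first, by means of $EPS$-graphs (connected spanning subgraphs made up of a graph with even degrees and a linear forest). Hamiltonian connectedness of the square was derived in \cite{chjkn}, and versions with edges of the graph at prescribed vertices, among them the ${\cal F}_3$ property defined below, followed in \cite{f3}. Shorter proofs of Fleischner's theorem were later given by \v R\'{\i}ha \cite{rih}, by Georgakopoulos \cite{geo}, by M\"uttel and Rautenbach \cite{mr} (for a stronger version), and by Alstrup, Georgakopoulos, Rotenberg and Thomassen \cite{agrt}.

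The ${\cal F}_4$ property, which is the subject of a problem in \cite{cot}, was proved for $2$-connected $DT$-graphs in \cite[Theorem 2]{cef}. That proof is a long case analysis resting on several theorems about $EPS$-graphs. A second paper, \cite{fc}, extends the result to all $2$-connected graphs and shows that ${\cal F}_4$ cannot be replaced by ${\cal F}_5$. Both papers, and more recently \cite{ef}, remark that the methods of the short proofs appear insufficient for these results.

We show that those methods can be adapted, and that $DT$-graphs need no separate treatment. The general scheme comes from \cite{geo} and, most closely, from \cite{agrt}: double or delete edges of an ear decomposition until all degrees are even, orient the result with indegrees at most two, and shortcut an Euler tour. Lemma~\ref{euler} is a variant of the last step; its proof begins with a reduction analogous to the one in \cite{cef} which makes the forest edges of an $EPS$-graph bridges. The auxiliary graph $G^+$ is also taken from \cite{cef}. Our contribution is the choice of the decomposition (Lemmas~\ref{frame} and~\ref{ears}) and the parity argument of Section~3, in which all choices are made on a single cycle. Lemma~\ref{ears} replaces the use, in \cite{rih,geo,agrt}, of vertices at which nothing further is attached.

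\section{Preliminary Discussion}

\begin{define}
Let $k\ge 3$. A graph $G$ has the ${\cal F}_k$ property if, whenever $x_1,\dots,x_k$ are distinct vertices, $G^2$ has a hamiltonian path from $x_1$ to $x_2$ that contains $k-2$ different edges $x_3z_3,\dots,x_kz_k$ of $G$.
\end{define}

In a digraph, the terms degree, component, connected and Euler tour refer to the underlying multigraph. We write $d^-(v)$ for the indegree of $v$. A {\em digon\/} is a pair of opposite arcs. When all degrees are even, every component has an even number of edges in any edge cut. In particular:

\begin{quote}
$(\dagger)$ \ If all degrees are even and exactly two arcs join a vertex set to its complement, then these two arcs lie in the same component.
\end{quote}

To {\em split\/} a vertex $v$ of indegree $2$ means to transfer its outgoing arcs, if it has any, to a new vertex $v'$. The two incoming arcs stay at $v$, so even degrees remain even. A vertex is {\em critical\/} if it has indegree $2$ and lies on no digon. We denote by $D^*$ the digraph obtained from $D$ by splitting all critical vertices.

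\begin{support}\label{euler}
Let $H$ be a graph with at least three vertices, and let $D$ be a digraph on $V(H)$ whose arcs join vertices adjacent in $H$. Suppose that all degrees in $D$ are even, all indegrees are at most $2$, and $D^*$ is connected. Then $H^2$ has a hamiltonian cycle which contains, for every vertex $v$, at least $2-d^-(v)$ edges of $H$ incident with $v$, no edge being counted for both of its ends.
\end{support}

\noindent
{\bf Proof:} Deleting a digon keeps the degrees even, raises no indegree, and does not change the set of critical vertices. So we may delete digons for as long as $D^*$ stays connected, and assume that every digon is an edge cut of $D^*$.

Now split the remaining vertices of indegree $2$ as well, and call the result $D^{**}$. Each such vertex $v$ was on a digon. The two arcs of that digon still form an edge cut in $D^{**}$; one is incident with $v$ and the other with $v'$. By $(\dagger)$, $v$ and $v'$ lie in the same component. Hence $D^{**}$ is connected and has an Euler tour. Identifying each $v'$ with $v$, we get an Euler tour of $D$ in which any two arcs with the same head $v$ are used in the same passage through $v$.

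For every vertex $v$ we can therefore mark one passage through $v$ that uses all arcs with head $v$. Every arc of the tour is then marked at its head, so no two consecutive passages are unmarked. Thus the marked passages, in their cyclic order, form a hamiltonian cycle of $H^2$. The marked passage through $v$ uses $2-d^-(v)$ arcs with tail $v$. These arcs are marked at both ends, and so give edges of $H$ on the cycle. Each of them is counted only for its tail. \qed

\vspace{3mm}
From now on $G$ is a $2$-connected graph and $x_1,x_2,x_3,x_4$ are distinct vertices of $G$. A {\em frame\/} is a subgraph $C\cup T_3\cup T_4$, where $C$ is a cycle through $x_1$ and $x_2$, and $T_3,T_4$ are disjoint paths such that $T_i$ runs from a vertex $a_i$ of $C$ to $x_i$ and meets $C$ in $a_i$ only. (If $x_i$ is on $C$, then $T_i$ is the single vertex $a_i=x_i$.) The frame is {\em proper\/} if $a_3,a_4\notin\{x_1,x_2\}$.

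\begin{support}\label{frame}
$G$ has a proper frame.
\end{support}

\noindent
{\bf Proof:} Frames exist by Menger's theorem. Choose one for which $|\{a_3,a_4\}\cap\{x_1,x_2\}|$ is least, and suppose that it is not proper, say $a_3=x_1$. Since $G-x_1$ is connected, there is a path $R$ from a vertex $p$ of $T_3-x_1$ to a vertex $r$ of $(C\cup T_4)-x_1$ with no inner vertex in the frame.

If $r\in V(C)-\{x_2,a_4\}$, replace the part of $T_3$ between $x_1$ and $p$ by $R$.

Otherwise $r\in V(T_4)$ or $r=x_2$. Let $P$ follow $T_3$ from $x_1$ to $p$, then $R$, and then, if $r\in V(T_4)$, the path $T_4$ back to $a_4$. Thus $P$ meets $C$ only in its ends, which are $x_1$ and one of $x_2,a_4$. One of the two paths in $C$ between these ends has neither $x_2$ nor $a_4$ as an inner vertex. Replace that path by $P$. Shorten $T_3$ so that it starts at $p$ and, if $r\in V(T_4)$, shorten $T_4$ so that it starts at $r$.

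In both cases we obtain a frame in which $a_3\notin\{x_1,x_2\}$, while $a_4$ either is unchanged or lies outside the old cycle. This contradicts our choice. \qed

\vspace{3mm}
An {\em ear\/} of a subgraph is a path of length at least two which has its two ends, and no other vertex, in that subgraph. We regard it as running from one end, its {\em start}, to the other.

\begin{support}\label{ears}
Let $S_0=C\cup T_3\cup T_4$ be a proper frame with $C$ as long as possible, and let $q_0$ be a neighbor of $x_2$ on $C$. Then $S_0$ can be extended to a spanning subgraph $S$ of $G$ by successively adding ears $R_1,\dots,R_m$ $(m\ge0)$, none of which starts in the set
$$Q=\{x_2,q_0,q_1,\dots,q_m\},$$
where $q_j$ is the last inner vertex of $R_j$ for $j\ge1$.
\end{support}

\noindent
{\bf Proof:} Put $S_j=S_0\cup R_1\cup\dots\cup R_j$ and $Q_j=\{x_2,q_0,\dots,q_j\}$. We maintain the condition that every component of $G-V(S_j)$ has at most one neighbor in $Q_j$. It holds for $j=0$, since otherwise the edge $q_0x_2$ of $C$ could be replaced by a longer path.

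Suppose that it holds for $j$, and let $K$ be a component of $G-V(S_j)$. As $G$ is $2$-connected, $K$ has two distinct neighbors $s,t$ in $S_j$. We choose them so that $t$ is the neighbor of $K$ in $Q_j$, if there is one; then $s\notin Q_j$. Let $R_{j+1}$ be a longest ear from $s$ to $t$ through $K$.

A component of $G-V(S_{j+1})$ outside $K$ is not adjacent to $q_{j+1}$, so it still satisfies the condition. A component inside $K$ has no neighbors in $Q_{j+1}$ other than $t$ and $q_{j+1}$. It is not adjacent to both, for then the last edge $q_{j+1}t$ of $R_{j+1}$ could be replaced by a longer path. So the condition holds for $j+1$, and we continue until all vertices are covered. \qed

\section{$2$-connected graphs}

\begin{result}\label{main}
The ${\cal F}_4$ property holds for all $2$-connected graphs, and in particular for all $2$-connected $DT$-graphs.
\end{result}

We begin with the strategy and the notation. Form $G^+$ by adding to $G$ a vertex $y$ and the edges $yx_1,yx_2$. We look for a digraph $D$ on $V(G^+)$, with arcs along edges of $G^+$, such that $D^*$ is connected, all degrees are even, and
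\begin{equation}\label{deg}
d^-(y)=0,\qquad d^-(x_3),\,d^-(x_4)\le1,\qquad d^-(v)\le 2\ \mbox{ for all } v.
\end{equation}
Lemma~\ref{euler} then gives a hamiltonian cycle of $(G^+)^2$ containing $yx_1$, $yx_2$ and different edges $x_3z_3,x_4z_4$ of $G$. Deleting $y$ leaves a path from $x_1$ to $x_2$. Having at least four vertices, this path does not use the edge $x_1x_2$. Hence it lies in $G^2$ and is as required.

Take a proper frame with $C$ as long as possible. The cycle $C$ consists of two paths $A,B$ between $x_1$ and $x_2$, where $A$ is the one containing $a_3$. By interchanging $x_1$ with $x_2$ and at the same time $x_3$ with $x_4$, if necessary, we may assume that
\begin{equation}\label{sym}
\mbox{if $a_4x_2$ is an edge of $B$, then $x_1a_3$ is an edge of $A$.}
\end{equation}
Let $q_0$ be the neighbor of $x_2$ on $B$, and let $S$ and $Q$ be given by Lemma~\ref{ears}. Orient $S$ by directing $A$ and $B$ from $x_1$ to $x_2$, each $T_i$ from $a_i$ to $x_i$, and each ear away from its start. We name the following arcs of $C$:
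\begin{itemize}
\item $e$ and $f$ are the first arcs of $A$ and $B$, respectively;
\item $e_3$ and $e_4$ are the arcs of $C$ with tails $a_3$ and $a_4$, respectively;
\item $g=q_0x_2$ is the last arc of $B$ (possibly $g=f$ or $g=e_4$).
\end{itemize}

Let $F$ arise from $S$ by deleting the last arcs of $B,R_1,\dots,R_m$ and adding arcs from $y$ to $x_1$ and $x_2$. Then $F$ is connected and spans $G^+$, and its only cycle is formed by $A$ and $y$. In $F$ the vertex $y$ has indegree $0$, the vertex $x_2$ has indegree $2$, and all other vertices have indegree $1$.

For $N\subseteq E(S)$, let $D(N)$ be obtained from $F$ by adding the reverse $\bar h$ of every arc $h\in N$. Call $N$ {\em admissible\/} if it contains the first arc of no ear $R_j$ and all degrees in $D(N)$ are even. Admissible sets exist. Indeed, $S$ remains connected when the first arcs of the ears are removed; pair off the vertices of odd degree in $F$, join each pair by a path in what remains of $S$, and take the symmetric difference of these paths. Moreover,
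\begin{center}
if $N$ is admissible, then so is $N'=N\,\triangle\,E(C)$.
\end{center}
To {\em cancel\/} an arc $h\in N\cap E(F)$ means to delete the digon $\{h,\bar h\}$ from $D(N)$. All degrees stay even.

\vspace{3mm}\noindent
{\bf Observation (*):} {\em Let $N$ be admissible, and let $D$ arise from $D(N)$ by cancelling any number of arcs.

(i) The bounds in (\ref{deg}) hold at all vertices other than $x_1,a_3,a_4$. They hold at each of these three as well, provided that it is entered by at most one arc of $D$ along $C$.

(ii) All critical vertices lie in $Q$, and $q_0$ is critical only if $\bar g\in E(D)$.

(iii) If $\bar e_4\notin E(D)$, then no arc of $F$ has a critical tail, except possibly $e$ when $f=g\in N$.}

\vspace{2mm}\noindent
{\bf Proof:} (i) Besides arcs of $F$, a vertex $v$ is entered only by the reverses of arcs of $N$ with tail $v$. Disregard the first arcs of the ears, which are not in $N$. Then no arc of $S$ leaves $x_2$, none leaves $x_i$ if $x_i\neq a_i$ $(i=3,4)$, and at most one leaves any other vertex outside $\{x_1,a_3,a_4\}$. This proves the first assertion. Apart from arcs along $C$, the vertex $x_1$ is entered only by $yx_1$, and $a_i$ at most by the reverse of the first arc of $T_i$, which exists only if $a_i\ne x_i$. This proves the second.

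(ii) A critical vertex $v\ne x_2$ is entered by some $\bar h$ with $h\in N$. As $v$ is on no digon, $h\notin E(F)$. So $h$ is the last arc of $B$ or of some $R_j$, and $v$ is $q_0$ or $q_j$ accordingly.

(iii) No ear starts in $Q$, so an arc of $F$ with tail in $Q$ has tail $q_0$, where $q_0=a_4$ or $q_0=x_1$. If $q_0=a_4$, then $g=e_4$, and $q_0$ is not critical by (ii). If $q_0=x_1$, then $f=g$ and the arc is $e$; by (ii), its tail is critical only if $g\in N$. \qed

\vspace{3mm}
An arc whose tail is not critical has the same ends in $D^*$ as in $D$, and every new vertex $v'$ of $D^*$ is adjacent to an old one. So $D^*$ is connected as soon as the arcs with non-critical tails form a connected spanning subgraph of $D$. This is how (iii) will be used.

\vspace{4mm}\noindent
{\bf Proof of Theorem \ref{main}.}

\vspace{2mm}
{\bf Case (A):} Some admissible set $N$ contains neither $e_3$ nor $e_4$.

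\vspace{1mm}
Take $D=D(N)$, with $e$ cancelled if $e\in N$. Then $\bar e,\bar e_3,\bar e_4\notin E(D)$, so (\ref{deg}) holds by (*)(i). Since $F-e$ is connected, so is $D^*$, by (*)(iii).

\vspace{2mm}
As we may pass from $N$ to $N'$, we can now assume that every admissible set contains exactly one of $e_3,e_4$, and we can fix an admissible $N$ with $f\notin N$.

\vspace{2mm}
{\bf Case (B):} The arc $e_i\in N$ lies on $A$.

\vspace{1mm}
Take $D=D(N)$ with $e_i$ cancelled. Then $\bar f,\bar e_3,\bar e_4\notin E(D)$, so (\ref{deg}) holds by (*)(i). Since $F-e_i$ is connected and $f\notin N$, the digraph $D^*$ is connected by (*)(iii).

\vspace{2mm}
{\bf Case (C):} The arc $e_i\in N$ lies on $B$.

\vspace{1mm}
Here $i=4$ and $a_4$ is an inner vertex of $B$, so $f\neq g$. Of the arcs $f,e_3,e_4$, the set $N$ contains only $e_4$, and $N'$ contains only $f$ and $e_3$.

\vspace{2mm}
{\bf (C)(1)} Suppose $e_4=g$.

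\vspace{1mm}
Then $e=x_1a_3$ by (\ref{sym}). Obtain $D$ from $D(N')$ by cancelling $e$ if $e\in N'$, and $e_3$ otherwise. In either case $\bar e,\bar e_4\notin E(D)$, and $a_3$ is entered by only one of $e,\bar e_3$. So (\ref{deg}) holds by (*)(i). Both $F-e$ and $F-e_3$ are connected, so $D^*$ is connected by (*)(iii).

\vspace{2mm}
{\bf (C)(2)} Suppose $e_4\ne g$.

\vspace{1mm}
We construct two digraphs $D_1,D_2$ with even degrees which satisfy (\ref{deg}), and show that $D_1^*$ or $D_2^*$ is connected.

To get $D_1$, first cancel $f$ and $e_3$ in $D(N')$. At this stage (\ref{deg}) holds by (*)(i), and (*)(iii) applies. Then reverse all arcs along the subpath $A_1$ of $A$ that runs from the head of $e_3$ to $x_2$. This affects only the vertices of $A_1$. Each of them is now entered by one arc from its successor on $A_1$ (from $y$ in the case of $x_2$), and by at most one further arc, which belongs to a digon. Thus (\ref{deg}) still holds, and no vertex of $A_1$ is critical in $D_1$.

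The graph $F-\{f,e_3\}$ has two components, one containing $A$ and the other containing the inner vertices of $B$. Each of them remains connected in $D_1^*$. If $D_1^*$ is connected, we are done. Otherwise let $X$ be the vertex set of the component of $D_1^*$ that contains the inner vertices of $B$; it is disjoint from $A$. As $x_2$ is not split, the arc $\bar g$ would join $A$ to $X$. Hence $g\notin N'$, that is, $g\in N$. By (*)(ii), no vertex of $C$ is split in $D_1^*$.

Let $D_2$ be $D(N)$ with $e_4$ cancelled. Then $\bar f,\bar e_3,\bar e_4\notin E(D_2)$, so (\ref{deg}) holds by (*)(i). The two components of $F-e_4$ contain $x_1$ and $q_0$, respectively, and by (*)(iii) each remains connected in $D_2^*$. It is therefore enough to show that $x_1$ and $q_0$ lie in the same component of $D_2^*$.

The digraphs $D_1$ and $D_2$ differ only along $C$. So $D_2^*$ has the same vertices as $D_1^*$, except that $x_2'$ and $q_0'$ may be added. Put $q_0'$ into $X$ if it exists. Then in $D_2^*$ only arcs along $C$ can join $X$ to its complement, and since $f\notin N$ and $g\in N$, these arcs are exactly $f$ and $\bar g$. By $(\dagger)$ they lie in the same component. The tail of $f$ is $x_1$ and the head of $\bar g$ is $q_0$. Hence $D_2^*$ is connected, and the theorem is proved. \qed

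\end{document}
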